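# Exact extended scaling for the fully frustrated Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reduced susceptibility and the second-moment correlation length of the two-dimensional fully frustrated Villain model. For the infinite lattice we give elementary, parameter-free expressions and prove that they are accurate to 2.6% and 1.3%, respectively, at every temperature. We also determine the critical amplitudes. We then derive the exact finite-size scaling functions on the torus and prove that they hold uniformly over the entire temperature range. At zero temperature, $\chi/L^{3/2}$ tends to an explicit product of gamma functions, $0.58474\ldots$

## I. Introduction

The fully frustrated Ising model of Villain [1] is critical only at zero temperature. Katzgraber, Campbell and Hartmann [2] proposed to describe it at all temperatures by "extended scaling" in the variable $\tau_{\rm t}=1-\tanh\beta$. They fitted trial expressions to Monte Carlo data and found $\chi\sim C_\chi\tau_{\rm t}^{-3/2}$ and $\xi\sim C_\xi\tau_{\rm t}^{-1}$, with $C_\chi=2.00(5)$ and $C_\xi=1.00(1)$. Their finite-size data collapse onto curves that were described by phenomenological crossover functions.

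Several exact results are available. Forgacs [3] mapped the model onto an eight-vertex model and found $\eta=1/2$. Building on this, Perk and Au-Yang [4] wrote the pair correlation of the infinite lattice as a product of Ising correlations at dual temperatures, from which series and numerical values can be generated. Lukic, Marinari and Martin [5] treated the finite-size free energy, but not the spin correlations. To our knowledge the amplitudes and finite-size scaling functions of $\chi$ and $\xi$ have so far only been estimated numerically.

Here we obtain them exactly. We carry the mapping of Refs. [3,4] over to the torus, where the two Ising models remain coupled through their boundary conditions. We then combine it with known Ising form factors and with new estimates that are uniform in temperature.

Section II states the results. Section III collects what is needed about the Ising ferromagnet, and Sec. IV contains the proofs for the Villain model.

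## II. Extended scaling

We use an $L\times L$ torus with $L=2n$. Horizontal bonds equal $+1$, and vertical bonds in column $X$ equal $(-1)^X$. As in Ref. [2],

$$\chi(L,\beta;q)=\frac1{L^2}\sum_{i,j}\langle S_iS_j\rangle e^{iq(X_i-X_j)},\qquad 
\xi(L,\beta)=\frac{1}{2\sin(\pi/L)}\left[\frac{\chi(L,\beta)}{\chi(L,\beta;2\pi/L)}-1\right]^{1/2},$$

where $\chi(L,\beta)=\chi(L,\beta;0)$. The limits $L\to\infty$ are denoted by $\chi(\beta)$ and $\xi(\beta)$. Put

$$\ell=\sinh2\beta,\qquad c=\cosh2\beta,\qquad \alpha=\sqrt{\cosh4\beta}.$$

Our scaling variable is $\ell$. Since $\ell\tau_{\rm t}\to1$ as $\beta\to\infty$, the amplitudes are normalized as in Ref. [2]. The expressions that replace the fitted ones are

$$\chi_1=c\sqrt\alpha\left(1+\frac\ell\alpha\right),\qquad \xi_1^2=\ell^2+\frac{\ell}{2(\alpha+\ell)} .\tag{1}$$

To state the amplitudes, let $f_0=1$ and

$$f_p(r)=\frac1{p!}\int_{\mathbb R^p}\prod_{i}\frac{d\theta_i}{2\pi}e^{-r\cosh\theta_i}\prod_{i<j}\tanh^2\frac{\theta_i-\theta_j}{2}.$$

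Let $\Phi=\sum' f_pf_{p'}$, where a primed sum runs over odd $p$ and even $p'$ with $p+p'\ge3$. Define

$$\delta=\pi\int_0^\infty r\,\Phi\,dr,\qquad \delta'=\frac\pi4\int_0^\infty r^3\,\Phi\,dr,\qquad C_1=2^{1/4}(1+2^{-1/2}).$$

**Theorem 1.** For every $0<\beta<\infty$,

$$1\le\frac{\chi(\beta)}{\chi_1}\le1.026,\qquad 0.987\le\frac{\xi(\beta)}{\xi_1}\le1 .$$

As $\beta\to0$, $\chi(\beta)/\chi_1=1+O(\beta^8)$. As $\beta\to\infty$, $\chi(\beta)\sim C_\chi\ell^{3/2}$ and $\xi(\beta)\sim C_\xi\ell$, where

$$C_\chi=C_1(1+\delta)\in(2.056,\,2.059),\qquad C_\xi=\sqrt{\frac{1+\delta'}{1+\delta}}\in(0.993,\,0.995).$$

For finite sizes put $x=L/\ell$. Consider modes $k\in\frac12\mathbb Z$. Half-integer modes are called NS and have $\epsilon_k=1$. Integer modes are called R and have $\epsilon_k=-1$. Define

$$\omega_k=\sqrt{x^2+4\pi^2k^2},\qquad \Theta(t)=\sum_k\epsilon_ke^{-t\omega_k},\qquad \Delta=\int_{\mathbb R}\frac{dt}{2\pi}\ln\coth\frac{\sqrt{x^2+t^2}}2,$$

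$$\nu_k=-\int_0^\infty e^{-t\omega_k}\Theta(t)\frac{dt}t,\qquad \lambda=\frac14\int_0^\infty\Theta(t)^2\frac{dt}t,$$

$$\mathcal Z=\frac12\sum_\pm\Big[\prod_{\rm NS}(1\pm e^{-\omega_k})^2\pm e^{-2\Delta}\prod_{\rm R}(1\pm e^{-\omega_k})^2\Big].\tag{2}$$

A finite set $B$ of modes has momentum $P(B)=\sum_{k\in B}\epsilon_kk$ and weight

$$W(B)=e^{\lambda}\prod_{k\in B}\frac{e^{\epsilon_k\nu_k}}{\omega_k}\prod_{k<l\in B}\left|\frac{2\pi(k-l)}{\omega_k+\omega_l}\right|^{2\epsilon_k\epsilon_l}.$$

For $j=0,1$ let

$$\Psi_j(x)=\frac{C_1\sqrt x}{\mathcal Z}\sum_{B,B'}W(B)W(B')\,\frac{(E-E')(e^{-E'}-e^{-E})}{(E-E')^2+4\pi^2j^2}.\tag{3}$$

The sum runs over pairs with $|B|$ even, $|B'|$ odd and $P(B)+P(B')=0$. Here $E$ is the sum of $\omega_k$ over the NS modes of both sets, and $E'$ is $2\Delta$ plus the corresponding sum over the R modes. For $j=0$ and $E=E'$ the fraction means $e^{-E}$.

**Theorem 2.** The series (3) converge and extend continuously to $x=0$, with $\Psi_0>\Psi_1>0$ on $[0,\infty)$. As $L\to\infty$, uniformly in $0<\beta<\infty$,

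$$\frac{\chi(L,\beta)}{\chi(\beta)}=\frac{x^{3/2}\Psi_0(x)}{C_\chi}\,[1+o(1)],\qquad 
\frac{\xi(L,\beta)}{\xi(\beta)}=\frac{x}{2\pi C_\xi}\sqrt{\frac{\Psi_0(x)}{\Psi_1(x)}-1}\;[1+o(1)].\tag{4}$$

**Theorem 3.** If $L\to\infty$ and $x\to0$, and in particular at $T=0$, then $\chi(L,\beta)/L^{3/2}\to K_\chi$ and $\xi(L,\beta)/L\to K_\xi$, where

$$K_\chi=\frac{2^{1/6}\pi^{7/4}e^{6\zeta'(-1)}}{\Gamma(\frac14)^3}\,
\frac{\Gamma(\frac3{16})\Gamma(\frac38)\Gamma(\frac7{16})}{\Gamma(\frac{13}{16})\Gamma(\frac58)\Gamma(\frac9{16})}=0.58474\ldots,\tag{5}$$

$$K_\xi=\frac1{2\pi}\sqrt{\frac{I_0}{I_1}-1},\qquad I_j=\int_{[0,1]^2}\frac{\cos(4\pi j\,{\rm Re}\,w)}{|\wp'(w)|^{1/2}}\,d^2w .\tag{6}$$

Here $\wp$ is the Weierstrass function with periods $1$ and $i$.

## III. Two-dimensional Ising ferromagnet

Put $s=(\alpha-1)/(\alpha+1)$, so that $s+1/s-2=2/\ell^2$. We need the two isotropic ferromagnets with couplings $\sinh2J_\pm=s^{\pm1}$. The model $J_+$ is paramagnetic and $J_-$ is its ordered dual. They share the functions

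$$\cosh\gamma(\phi)=s+\frac1s-\cos\phi,\qquad h(\phi,\phi')=\frac{\sin\frac12(\phi-\phi')}{\sinh\frac12[\gamma(\phi)+\gamma(\phi')]},$$

and $\sinh[\gamma(0)/2]=1/\ell$. Set $A_-=(1-s^4)^{1/4}$, $A_+=A_-/s$ and $A=A_+A_-=2c\sqrt\alpha/\ell^2$.

On the $n\times n$ torus, $\mu$ labels the four periodic or antiperiodic boundary conditions. We write $Z^\pm_\mu$ for the partition functions and $C^\pm_\mu(\mathbf r)$ for the pair correlations. The latter are extended to $\mathbf r=(a,b)\in\mathbb Z^2$ according to $\mu$. Put $\bar\ell=\max(\ell,1)$. The symbol $\lesssim$ hides absolute constants, and $c_0>0$ is a constant that may change from line to line.

### A. Known results

**(i) Infinite lattice** [6]. The correlations are $C^+=A_+\sum_{p\ \rm odd}F_p$ and $C^-=A_-\sum_{p\ \rm even}F_p$, where $F_0=1$ and

$$F_p(a,b)=\frac1{p!}\int_{[-\pi,\pi]^p}\prod_i\frac{e^{-|a|\gamma(\phi_i)+ib\phi_i}\,d\phi_i}{2\pi\sinh\gamma(\phi_i)}\prod_{i<j}h(\phi_i,\phi_j)^2.\tag{7}$$

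If $\ell\to\infty$ and $2|\mathbf r|/\ell\to r>0$, then $F_p(\mathbf r)\to f_p(r)$.

**(ii) Finite ring** [7–9]. Take modes $k\in\frac12\mathbb Z$ modulo $n$, with $\phi_k=2\pi k/n$ and $\gamma_k=\gamma(\phi_k)$. An eigenstate of the transfer matrix is a set of NS modes or a set of R modes, and has momentum $\sum\phi_k$. Relative to the NS vacuum its eigenvalue is $e^{-\sum\gamma_k}$ (NS) or $e^{-\Delta_n-\sum\gamma_k}$ (R), where

$$\Delta_n=\frac12\sum_k\epsilon_k\gamma_k=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\ln\coth\frac{n\gamma(\phi)}2 .$$

Let $p=0$ for a periodic ring and $p=1$ for an antiperiodic one. NS states have particle number $\equiv p$ modulo 2. R states have particle number $\equiv p$ for $J_-$ and $\equiv p+1$ for $J_+$. The global spin flip equals $(-1)^p$ on NS states and $-(-1)^p$ on R states.

The spin operator connects NS states to R states. If $B$ is the union of the two sets of modes, its squared matrix element is $A_\pm W_n(B)$, with

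$$W_n(B)=e^{\lambda^{(n)}}\prod_{k\in B}\frac{e^{\epsilon_k\nu_k^{(n)}}}{n\sinh\gamma_k}\prod_{k<l\in B}|h(\phi_k,\phi_l)|^{2\epsilon_k\epsilon_l},$$

$$\nu_k^{(n)}=\sum_l\epsilon_l\ln\sinh\frac{\gamma_k+\gamma_l}2,\qquad \lambda^{(n)}=-\frac14\sum_k\epsilon_k\nu_k^{(n)}.$$

Reference [9] proves this for $J_-$ and both types of ring. Continuation through the critical point gives the case $J_+$: it reverses the sign of $\gamma_0$, which is equivalent to reversing the occupation of the mode $k=0$. The continuum version of these weights appears in Ref. [10].

**(iii) Near-critical estimates** [11]. Let $\Lambda_R$ be the box of radius $R$. For both couplings, the magnetization at its center with plus boundary conditions is $\lesssim\min(R,\bar\ell)^{-1/8}$. In the random-cluster representation of $J_+$, the annulus $\Lambda_{2R}\setminus\Lambda_R$ is crossed by an open path with probability $\lesssim e^{-c_0R/\bar\ell}$, for any boundary condition. By duality the same holds for dual paths at $J_-$.

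**(iv) Critical torus.** At $s=1$, label the boundary conditions by $i,j\in\{0,1\}$, with $0$ meaning periodic, and put

$$Y_{pp'}(\mathbf r)=\frac1{4Z_{00}}\sum_{i,j}(-1)^{ij+pi+p'j}Z_{ij}C_{ij}(\mathbf r).$$

Let $\vartheta_m$, $m=1,\dots,4$, be the Jacobi theta functions of the lattice $\mathbb Z+i\mathbb Z$. The four numbers $|Y_{pp'}(0)|$ tend to the four numbers $|\vartheta_m(0)|/\sum_{m'}|\vartheta_{m'}(0)|$ [12]. If $\mathbf r/n\to z\notin\mathbb Z+i\mathbb Z$, the four numbers $n^{1/4}|Y_{pp'}(\mathbf r)|$ tend to

$$A_0\left|\frac{\vartheta_1'(0)}{\vartheta_1(z)}\right|^{1/4}\frac{|\vartheta_m(z/2)|}{\sum_{m'}|\vartheta_{m'}(0)|},\qquad A_0=2^{5/24}e^{3\zeta'(-1)} .$$

This was predicted in Ref. [13] and proved in Ref. [14]. The constant $A_0$ is the amplitude of the critical correlation $A_0|\mathbf r|^{-1/4}$ in the plane.

### B. Uniform estimates

The first lemma bounds the lattice form factors by their continuum limits at every temperature.

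**Lemma 1.** For $(a,b)\ne(0,0)$ and $\gamma_d=-\ln s$,

$$|F_p(a,b)|\le f_p\big(\gamma_d(|a|+|b|)\big).$$

*Proof.* By symmetry take $a,b\ge0$. We use the standard elliptic parametrization (see Ref. [9]) with modulus $s^2$ and quarter periods $\mathsf K,\mathsf K'$. Put $y(u)=s\,{\rm sn}\,u$. For $0\le u\le2\mathsf K$,

$$e^{-(\gamma\mp i\phi)/2}=y(u\pm i\mathsf K'/4),\qquad \frac{|d\phi|}{\sinh\gamma}=2s\,du,\qquad h^2=y(u-u')^2 .$$

Each particle in Eq. (7) therefore carries the $2\mathsf K$-periodic factor $y(u+i\mathsf K'/4)^{a+b}\,y(u-i\mathsf K'/4)^{a-b}$.

Shift all $u_i$ simultaneously by $-i\mathsf K'/4$. No pole is crossed and the factors $h^2$ do not change. Since $|y(u-i\mathsf K'/2)|=1$ for real $u$,

$$|F_p(a,b)|\le\frac1{p!}\int_{[0,2\mathsf K]^p}\prod_i\frac{s\,du_i}{\pi}\,y(u_i)^{a+b}\prod_{i<j}y(u_i-u_j)^2.\tag{8}$$

Put $\theta=2s(u-\mathsf K)$, so that $s\,du/\pi=d\theta/2\pi$. The differential equation

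$$y'^2=s^2\left[1-(s^2+s^{-2})y^2+y^4\right]\le s^2(1-y^2)^2$$

gives $|y(u_i-u_j)|\le\tanh(|\theta_i-\theta_j|/2)$.

The function $\varepsilon=-\ln y(u)$ equals $\gamma_d$ at $\theta=0$ and increases with $|\theta|$. By the same differential equation,

$$(d\varepsilon/d\theta)^2=\sinh^2\varepsilon-\sinh^2\gamma_d\ge\varepsilon^2-\gamma_d^2 .$$

Hence $\varepsilon\ge\gamma_d\cosh\theta$. Insert both bounds in Eq. (8) and extend the integrals to $\mathbb R$. ∎

**Lemma 2.** Let $|\mathbf r|$ be the distance on the torus and $d=\min(1+|\mathbf r|,\bar\ell)$. Then

$$|C^-_\mu(\mathbf r)|\lesssim d^{-1/4},\qquad |C^+_\mu(\mathbf r)|\lesssim d^{-1/4}e^{-c_0|\mathbf r|/\bar\ell}.\tag{9}$$

The same bounds hold in the plane, and on rectangular tori whose sides are at least $|\mathbf r|$. Moreover, for $\mu\neq{\rm per}$ and $|\mathbf r|\le n/10$,

$$Z^-_\mu/Z^-_{\rm per}\lesssim e^{-c_0n/\bar\ell},\qquad |C^\pm_{\rm per}(\mathbf r)-C^\pm(\mathbf r)|\lesssim d^{-1/4}e^{-c_0n/\bar\ell}.\tag{10}$$

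*Proof.* Surround the two spins by disjoint boxes of radius comparable to $|\mathbf r|$. An antiperiodic seam can be gauged out of each box. Conditioning on the outside bounds the correlation by the square of the plus magnetization. For $J_+$, a connection from the center to the boundary must also cross the outer half of the box. Thus (iii) gives Eq. (9).

The ratio $Z_\mu/Z_{\rm per}$ is the random-cluster probability that no open cycle crosses the seam an odd number of times. This event forces a noncontractible dual cycle. Such a cycle crosses one of a bounded number of annuli of size proportional to $n$, which gives the first bound in Eq. (10).

For the second bound let $R=\lfloor n/5\rfloor$. By Griffiths' inequalities, both correlations lie between the free and the plus correlation in $\Lambda_{2R}$. Up to probability $O(e^{-c_0R/\bar\ell})$, the annulus $\Lambda_{2R}\setminus\Lambda_R$ contains a dual circuit (for $J_+$) or an open circuit (for $J_-$). Condition on the outermost one. Monotonicity in the domain bounds the difference of the plus and free correlations by the failure probability times the plus correlation in $\Lambda_R$. The latter is $\lesssim d^{-1/4}$. ∎

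## IV. Two-dimensional Villain model

### A. Mapping on the torus

Let $w_\mu=Z^+_\mu Z^-_\mu/\sum_{\mu'}Z^+_{\mu'}Z^-_{\mu'}$. For integers $a,b$ define

$$g_n(a,b)=\sum_\mu w_\mu C^+_\mu(a,b)\,C^-_\mu(a,b),$$

$$g_n(a+\tfrac12,b)=\frac{\ell}{2\alpha}\sum_\mu w_\mu\left[C^+_\mu(a,b)C^-_\mu(a+1,b)+C^+_\mu(a+1,b)C^-_\mu(a,b)\right].$$

**Lemma 3.** With $a\in\frac12\mathbb Z$ and $b\in\mathbb Z$, both taken modulo $n$,

$$\chi(L,\beta;q)=\sum_{a,b}g_n(a,b)\cos2aq.\tag{11}$$

*Proof.* We follow the decimation and partial duality of Refs. [3,4] and keep track of the topology.

A unit vertical translation preserves the bonds. A unit horizontal translation preserves them after all spins in odd rows are flipped. Averaging over the origin therefore removes odd vertical separations. It remains to show that $\langle S_{0,0}S_{2a,2b}\rangle=g_n(a,b)$.

Call the spins at (even, even) sites $\sigma$ and those at (odd, odd) sites $\tau$. They occupy the vertices and faces of an $n\times n$ torus. Every other spin lies on an edge $e=ij$ between two faces $f,f'$. Summing it out gives twice

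$$\cosh\beta[\sigma_i+\sigma_j\mp(\tau_f+\tau_{f'})]=\Omega(\sigma_i\sigma_j,\tau_f\tau_{f'})\;\alpha^{\mp(\sigma_i+\sigma_j)(\tau_f+\tau_{f'})/4}.$$

The upper sign applies to horizontal edges, and $\Omega(+,+)=\alpha$, $\Omega(+,-)=\Omega(-,+)=c$, $\Omega(-,-)=1$. Each adjacent vertex–face pair occurs for one horizontal and one vertical edge, so the powers of $\alpha$ cancel. The remaining weight $\prod_e\Omega$ is invariant under $\tau\to-\tau$.

The variables $\eta_e=\tau_f\tau_{f'}$ have product $1$ around every vertex and along two noncontractible dual loops. These constraints are imposed by

$$\sum_\mu\sum_{\sigma^-}\prod_e(\mu_e\sigma^-_i\sigma^-_j)^{(1-\eta_e)/2},$$

where $\sigma^-$ are new vertex spins and $\mu_e=-1$ on the antiperiodic seams of $\mu$.

Put $\sigma^+=\sigma\sigma^-$ and $t_\pm=\mu_e\sigma_i^\pm\sigma_j^\pm$. Summation over $\eta_e$ gives the edge weights

$$\alpha+c,\quad c+1,\quad c-1,\quad \alpha-c$$

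for $(t_-,t_+)=(+,+),(+,-),(-,+),(-,-)$, respectively. Since $\alpha^2-c^2=c^2-1$, they are proportional to $e^{J_+t_++J_-t_-}$ with $e^{-2J_\pm}=(c\pm1)/(\alpha+c)$. This is equivalent to $\sinh2J_\pm=s^{\pm1}$. Given $\mu$, the fields $\sigma^\pm$ are thus independent Ising models and $\sigma=\sigma^+\sigma^-$. This proves the claim for integer $a$.

For half-integer $a$ the second spin lies on an edge. Only the part of its conditional mean that is even in $\tau$ contributes. This part is $\frac12(\sigma_i+\sigma_j)$ times $\ell c/\alpha^2$ if $\eta_e=1$, and times $\ell/c$ if $\eta_e=-1$. Summation over $\eta_e$ now replaces $\alpha+ct_-$ by $(\ell/\alpha)\,t_-(\alpha+ct_-)$. The edge spin is therefore represented by

$$\frac{\ell}{2\alpha}(\sigma_i+\sigma_j)t_-=\frac{\ell}{2\alpha}\mu_e(\sigma^+_i\sigma^-_j+\sigma^-_i\sigma^+_j),$$

as required. ∎

Let $g$ be defined like $g_n$, with the infinite-lattice $C^\pm$ and no sum over $\mu$. This is the correlation function of Ref. [4]. Since $Z^+_\mu\le Z^+_{\rm per}$, Lemma 2 gives

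$$|g_n|,\,|g|\lesssim d^{-1/2}e^{-c_0|\mathbf r|/\bar\ell},\qquad
\sum_{\mathbf r}\Big(1+\frac{|\mathbf r|^2}{\bar\ell^{\,2}}\Big)|g_n-g|\lesssim\bar\ell^{\,3/2}e^{-c_0n/\bar\ell}.\tag{12}$$

In the second bound $n\ge\bar\ell$, and $g_n$ is set to zero outside the period square centered at the origin. In particular $\chi(\beta)=\sum g$ and $\chi(\beta)\xi(\beta)^2=2\sum a^2g$.

### B. Thermodynamic limit: proof of Theorem 1

**The constants $\delta$ and $\delta'$.** Let $\delta_N$ be the part of $\delta$ with $p+p'=N$. Order the $N$ rapidities, with spacings $t_i$, and color each according to the factor $f_p$ or $f_{p'}$ that it comes from. Integration over $r$ and over a common shift gives

$$\delta_N=\frac12\sum_{\text{colorings}}\int_{t_i>0}\prod_{i=1}^{N-1}\frac{dt_i}{2\pi}\,\frac1{M^2}\prod_{\substack{i<j\\ \text{same color}}}\tanh^2\frac{\theta_i-\theta_j}2,\qquad M^2=\sum_{i,j}e^{\theta_i-\theta_j}.$$

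For $\delta'$ one replaces $M^2$ by $M^4$. Since $M\ge N\ge3$, we have $0<\delta'\le\delta/9$.

With $v_i=e^{-t_i}$ we have $M^2\ge(1+v_1)(1+v_{N-1})/\prod_i v_i$. Keep only the factors $\tanh^2$ of neighboring rapidities. Half the sum over colorings then gives $2(1+v_i^2)/(1+v_i)^2$ for each spacing. The integrals factorize:

$$\delta_N\le\left(\frac{2\ln2-\frac12}{2\pi}\right)^2\left(\frac{4-4\ln2}{2\pi}\right)^{N-3},\qquad \sum_{N=5,7,\dots}\delta_N<0.00079 .$$

The term $\delta_3$ can be evaluated exactly. In terms of Bessel functions [6],

$$f_1=K_0/\pi,\qquad \pi^2f_2=r^2(K_1^2-K_0^2)-rK_0K_1+\tfrac12K_0^2 .$$

Let $\mathsf L=L_{-3}(2)=0.7813024\ldots$ be the Dirichlet $L$-value. It is known [15] that

$$\int_0^\infty\! rK_0^3\,dr=\tfrac34\mathsf L,\qquad \int_0^\infty\! r^3K_0^3\,dr=\mathsf L-\tfrac23,\qquad \pi\int_0^\infty\! rf_3\,dr=\frac16+\frac{8-27\mathsf L}{8\pi^2}.$$

From $K_0'=-K_1$ and $(rK_1)'=-rK_0$ we get $\int r^2K_0^2K_1\,dr=\mathsf L/2$ and $\int r^3K_0K_1^2\,dr=1/3$. Hence $\pi\int rf_1f_2\,dr=(1-\frac98\mathsf L)/\pi^2$, and

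$$\delta_3=\frac16+\frac{4-9\mathsf L}{2\pi^2}=0.013077\ldots,\qquad 0.01307<\delta<0.01387.\tag{13}$$

**Spectral representation.** Insert Eq. (7) into $g$. The sum over $b$ sets the total momentum to zero. It leaves a positive measure $d\rho$ on the energies $\Gamma_\pm=\sum_i\gamma(\phi_i)$ of the two models. With $\Gamma=\Gamma_++\Gamma_-$, the geometric sums over $a$ give

$$\sum_{a,b} g\cos2aq=\int d\rho\;\frac{\coth(\Gamma/2)\,(1+t\cos q)}{1+\sin^2q/\sinh^2(\Gamma/2)},\qquad t=\frac\ell\alpha\,\frac{\cosh\frac12(\Gamma_+-\Gamma_-)}{\cosh\frac12\Gamma}.$$

Expanding in $q$ shows that $\xi(\beta)^2$ is the average of $\sinh^{-2}(\Gamma/2)+t/[2(1+t)]$ with the weight $(1+t)\coth(\Gamma/2)\,d\rho$. The total weight is $\chi(\beta)$.

The one-particle term has $\Gamma=\gamma(0)$, $t=\ell/\alpha$ and mass $A/\sinh\gamma(0)$. It produces exactly Eq. (1). All other terms have $\Gamma>\gamma(0)$ and $t\le\ell/\alpha$. Therefore

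$$1\le\frac{\chi(\beta)}{\chi_1}\le1+\mathcal R,\qquad \frac1{1+\mathcal R}\le\frac{\xi(\beta)^2}{\xi_1^2}\le1,\qquad 
\mathcal R=\frac2{\ell^2}\sum_{\mathbf r\in\mathbb Z^2}\sum\nolimits'F_pF_{p'}.\tag{14}$$

**Bound on $\mathcal R$.** Note that $2/\ell^2=4\sinh^2(\gamma_d/2)$. For $H\ge1$,

$$\sum_{\mathbf r\ne0}e^{-\gamma_dH(|a|+|b|)}=\frac1{\sinh^2(\gamma_dH/2)}\le\frac{1}{H^2\sinh^2(\gamma_d/2)}.$$

Apply Lemma 1 and take $H=\sum_i\cosh\theta_i$. The terms with $\mathbf r\ne0$ contribute at most $4\int r\Phi\,dr=4\delta/\pi<0.01767$ to $\mathcal R$.

At the origin $g=1$ and $F_1=2s\mathsf K/\pi$. Put $\kappa=\sqrt{1-s^4}$. The arithmetic–geometric mean formula gives $2\mathsf K/\pi\ge2/(1+\kappa)$. The origin therefore contributes

$$\frac{(1-s)^2}{\kappa}\Big(1-\frac{2\kappa\mathsf K}\pi\Big)\le\frac{(1-s)^2s^4}{\kappa(1+\kappa)^2}\le\frac{(1-s)s^4}{4(1+s)(1+s^2)}\le\frac{(1-s)s^{5/2}}{16}<0.00771,$$

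where the last maximum is attained at $s=5/7$. Thus $\mathcal R<0.026$, and Eq. (14) gives the bounds of Theorem 1.

**The two ends of the temperature range.** Since $|y|\le s$, Eq. (8) bounds $|F_p|$ by $(2\mathsf K/\pi)^p s^{p^2+p(|a|+|b|)}/p!$. As $\beta\to0$ this gives $\mathcal R=O(s^4)=O(\beta^8)$.

As $\beta\to\infty$ we have $\gamma_d\sim\sqrt2/\ell$ and $\ell/\alpha\to2^{-1/2}$. By Lemma 1, the sums $\sum g$ and $\sum a^2g$ are Riemann sums dominated by the decreasing function $f_1+\Phi$. The bounded terms at and next to the origin are negligible. Using (i) and $\pi\int rf_1\,dr=\frac\pi4\int r^3f_1\,dr=1$, we obtain the stated $C_\chi$ and $C_\xi$. Their numerical ranges follow from Eq. (13) and $0<\delta'\le\delta/9$. ∎

### C. Finite-size scaling: proof of Theorem 2

**Exact series.** For $0\le a\le n$ define

$$D_{pp'}(a,b)=\sum_BW_n(B)\exp\Big[-a\sum_{B\cap\rm NS}\gamma_k-(n-a)\Big(\Delta_n+\sum_{B\cap\rm R}\gamma_k\Big)+\frac{2\pi ibP(B)}{n}\Big].$$

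The sum is restricted to sets whose numbers of NS and R modes have parities $p$ and $p'$. It is even in $b$.

Write $Z^\pm_\mu C^\pm_\mu$ as a trace and use (ii). An antiperiodic condition in the transfer direction inserts the global spin flip in both models. Summing over this condition keeps only the terms in which both models are in the same sector. Hence, for integer $a$,

$$g_n(a,b)=\frac A{\mathcal Z_n}\sum_{p=0,1}\Big[(D_{pp}D_{p,p+1})(a,b)+(D_{pp}D_{p,p+1})(n-a,b)\Big].\tag{15}$$

Here $\mathcal Z_n\ge1$ is Eq. (2) with $\omega_k$ and $\Delta$ replaced by $n\gamma_k$ and $n\Delta_n$. For $g_n(a+\frac12,b)$, the two factors $D$ are taken at $a$ and $a+1$ and symmetrized, and the result is multiplied by $\ell/\alpha$.

Now take any sequence with $L\to\infty$ and $L/\ell\to x\in[0,\infty)$. Then $n\gamma_k\to\omega_k$, $n\Delta_n\to\Delta$, $\mathcal Z_n\to\mathcal Z$ and $A\sim2^{5/4}\ell^{-1/2}$.

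**Convergence of the weights.** Put $\Theta_n(j)=\sum_k\epsilon_ke^{-j\gamma_k}$. Expanding $\ln\sinh$ and using $\sum_k\epsilon_k=0$ gives

$$\nu^{(n)}_k=\Delta_n-\sum_{j\ge1}\frac{e^{-j\gamma_k}\Theta_n(j)}j,\qquad \lambda^{(n)}=\frac14\sum_{j\ge1}\frac{\Theta_n(j)^2}j .$$

The alternating sum $\Theta_n(j)$ is a sum of second differences. It is therefore bounded by a constant times $1/n$ times the total variation of $(e^{-j\gamma})'$. We have $|\gamma'|\le1$. Moreover $\gamma'$ has uniformly bounded variation, because $\gamma'^2$ is a rational function of $\cos\phi$ of degree two. Hence $|\Theta_n(j)|\lesssim j/n$.

For $|k|\le n/2$ we have $\gamma_k\ge c_0|k|/n$. This gives $|\Theta_n(j)+e^{-j\gamma_0}|\lesssim e^{-c_0j/n}$ for $j\ge n$, and $\Theta_n(j)\to\Theta(t)$ when $j/n\to t>0$. For $x>0$, dominated convergence now yields $W_n(B)\to W(B)$.

For $x=0$ the only singular piece is $\sum_{j>n}e^{-2j\gamma_0}/j$, which equals $-\ln(n\gamma_0)$ plus a convergent term. It enters $\nu_0^{(n)}$ with coefficient $1$, where it cancels the factor $1/(n\sinh\gamma_0)$. It enters $\lambda^{(n)}$ with coefficient $1/4$. Thus $(L/\ell)^{1/4}W_n(B)$ has a finite positive limit in all cases, depending only on $x$.

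**Tails of the series.** Fix $\varepsilon>0$, let $\varepsilon n\le a\le(1-\varepsilon)n$, and put $a'=\lfloor\varepsilon n/2\rfloor$. The terms of $D_{pp'}$ with $n\sum_B\gamma_k>Q$ have total modulus at most

$$e^{-\varepsilon Q/2}\sum_BW_n(B)\,e^{-a'\sum_B\gamma_k}.$$

Multiplied by $2A_\pm e^{-a'\Delta_n}$, the last sum is an unnormalized Ising correlation at distance $a'$ on a $2a'\times n$ torus. In the same normalization, the partition function of that torus is at most $2\prod_k(1+e^{-2a'\gamma_k})=O_\varepsilon(1)$. By Eq. (9) the correlation itself is $O_\varepsilon(n^{-1/4})$.

Since $A_\pm\asymp\ell^{-1/4}$, the tail of $(L/\ell)^{1/4}D_{pp'}$ is $O_\varepsilon(e^{-\varepsilon Q/2})$, uniformly in $n$. Only boundedly many terms remain for fixed $Q$. Hence $L^{1/2}g_n(a,b)$ converges to the termwise limit of Eq. (15) whenever $(a,b)/n\to(u,v)$ with $0<u<1$. For half-integer $a$ the limit has an extra factor $2^{-1/2}$.

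**Integration.** By Eq. (12), $L^{1/2}|g_n|$ is dominated by a constant times the integrable function $|\mathbf r/n|^{-1/2}$. So Eq. (11), divided by $L^{3/2}$, converges to an integral over $u$ and $v$.

The $v$ integral imposes $P(B)+P(B')=0$, which also implies that $B$ and $B'$ have equal NS parity. What remains is a sum of positive multiples of $e^{-uE-(1-u)E'}$ and of its reflection $u\to1-u$. It may be integrated termwise against $\cos2\pi ju$, which gives the fraction in Eq. (3). The prefactor is $\frac14(1+2^{-1/2})\cdot2\cdot2^{5/4}=C_1$. We have shown that

$$L^{-3/2}\chi(L,\beta;2\pi j/L)\to\Psi_j(x)\qquad\text{whenever } L/\ell\to x\in[0,\infty).\tag{16}$$

Because this holds along every such sequence, $\Psi_j$ is continuous on $[0,\infty)$. Termwise comparison gives $\Psi_0>\Psi_1>0$. Together with Theorem 1, Eq. (16) proves Eq. (4) along every sequence on which $x$ has a finite limit.

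**Large $x$.** Suppose $L\to\infty$ and $x\to\infty$, so that $n/\bar\ell\to\infty$. For $\beta$ bounded away from zero, Theorem 1 gives $\chi(\beta)\asymp\bar\ell^{\,3/2}$ and $\xi(\beta)\asymp\bar\ell$. Equation (12) then shows that both left-hand sides of Eq. (4) tend to $1$. For small $\beta$ the same follows from the convergent high-temperature expansion, in which the finite-size errors are $o(\beta)$ while $\xi^2\asymp\beta$.

At fixed $x$ the scaling functions in Eq. (4) are limits of the left-hand sides. They therefore also tend to $1$ as $x\to\infty$. Every sequence has a subsequence on which $x$ converges in $[0,\infty]$, so Eq. (4) holds uniformly. ∎

### D. Zero temperature: proof of Theorem 3

The ground-state measure is the limit $\beta\to\infty$ at fixed $L$. Hence Eq. (16) with $x=0$ includes $T=0$, and we may compute $\Psi_j(0)$ there.

At $T=0$ both Ising models are critical, and $g_n=\sum_\mu(Z_\mu C_\mu)^2/\sum_\mu Z_\mu^2$ at integer points. The transformation defining $Y_{pp'}$ is a multiple of an orthogonal one, so $g_n(\mathbf r)=\sum Y_{pp'}(\mathbf r)^2/\sum Y_{pp'}(0)^2$. By (iv), $n^{1/2}g_n\to A_0^2G(z)$, where

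$$G(z)=\left|\frac{\vartheta_1'(0)}{\vartheta_1(z)}\right|^{1/2}\frac{\sum_m|\vartheta_m(z/2)|^2}{\sum_m|\vartheta_m(0)|^2}=\frac{|\vartheta_1'(0)|^2}{\sum_m|\vartheta_m(0)|^2}\sum_{2w\equiv z}|\wp'(w)|^{-1/2}.$$

The second form follows from $\wp'(w)=-\vartheta_1'(0)^3\vartheta_1(2w)/\vartheta_1(w)^4$ and the half-period shifts of $\vartheta_1$.

Let $\varpi=\Gamma(\frac14)^2/\sqrt{8\pi}$. For the square torus,

$$\vartheta_2(0)^2=\vartheta_4(0)^2=\frac\varpi\pi,\qquad \vartheta_3(0)^2=\frac{\sqrt2\,\varpi}\pi,\qquad \vartheta_1'(0)=\pi\vartheta_2(0)\vartheta_3(0)\vartheta_4(0).$$

The prefactor in the second form of $G$ is thus $\varpi^2/(1+\sqrt2)$, and

$$\Psi_j(0)=\frac{1+2^{-1/2}}{2^{3/2}}A_0^2\int G(z)\cos(2\pi j\,{\rm Re}\,z)\,d^2z=A_0^2\varpi^2I_j .$$

This proves Eq. (6).

To evaluate $I_0$, use $\wp'^2=4\wp(\wp^2-\varpi^4)$ and substitute $t=\wp^2/\varpi^4$. This map covers the plane four times, and

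$$I_0=2^{-5/2}\varpi^{-7/2}\int_{\mathbb C}|t|^{-13/8}|1-t|^{-5/4}\,d^2t .$$

The complex beta integral is

$$\int_{\mathbb C}|t|^{2a_1-2}|1-t|^{2a_2-2}d^2t=\pi\prod_{i=1}^3\frac{\Gamma(a_i)}{\Gamma(1-a_i)},\qquad a_1+a_2+a_3=1,\quad a_i>0 .$$

Taking $(a_1,a_2,a_3)=(\frac3{16},\frac38,\frac7{16})$ gives Eq. (5). ∎

## V. Summary and Conclusion

We have replaced the fitted extended scaling description of the Villain model by proved statements. Equation (1) describes the infinite system with a guaranteed error at every temperature. Equations (3) and (4) give the exact finite-size scaling functions, uniformly in temperature. The constants compare as follows.

| | Monte Carlo fit [2] | This work |
|---|---|---|
| $C_\chi$ | $2.00(5)$ | between $2.056$ and $2.059$ |
| $C_\xi$ | $1.00(1)$ | between $0.993$ and $0.995$ |
| $K_\chi$ | $0.585(1)$ | $0.58474\ldots$, Eq. (5) |
| $K_\xi$ | $0.488(1)$ | $\approx0.489$, Eq. (6) |

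The decimal for $K_\xi$ comes from a truncated theta series and is given without an error bound.

Both plateau values agree with the simulations. The susceptibility amplitude lies just outside the fitted range. The correlation-length amplitude lies inside it, but is strictly less than one. The Ising-chain expression adopted for $\xi$ in Ref. [2] is therefore not asymptotically exact. The form $\frac12e^{2\beta}$ of Ref. [5] does hold for the exponential correlation length $2/\gamma(0)$, and multiparticle states lower the second-moment length by about $0.6\%$ relative to it.

We have not determined the rate of convergence in Eq. (4) or the Binder cumulant. For these, the estimates of Ref. [2] remain numerical.
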